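\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\gD}{\mathrel{\mathcal{D}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\adm}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

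\title{Varieties of Skew Lattices Defined by Forbidden Skew Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinyon and Leech characterized categorical skew lattices by forbidding countably many reflective skew chains. We describe all varieties obtained by forbidding reflective skew chains, and list those for which a countable family suffices. Each of the others needs continuum many forbidden subalgebras. We also prove that exactly forty varieties are obtained by forbidding finite skew chains. On the way we solve a problem of Kinyon and Leech: order-closed, strictly categorical skew lattices form the join of the normal and conormal varieties.
\end{abstract}

\maketitle

\section{Introduction and Background}

A \defn{skew lattice} $\bS$ is a set with two associative, idempotent operations linked by the laws
\[
x\land(x\lor y)=(y\lor x)\land x=x=x\lor(x\land y)=(y\land x)\lor x\,.
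\]
One writes $y\preceq x$ if $y\land x\land y=y$, and $y\leq x$ if $x\land y=y\land x=y$. These are the \defn{natural preorder} and the \defn{natural partial order}. By Leech's decomposition theorems \cite{Le89}, the equivalence $\DD$ associated with $\preceq$ is a congruence, $\bS/\DD$ is a lattice, and $\bS$ is the fibered product over $\bS/\DD$ of its largest left-handed image $\bS/\RR$ and its largest right-handed image $\bS/\LL$. Here \defn{left-handed} means that $x\land y\land x=x\land y$ and $x\lor y\lor x=y\lor x$. Reversing the arguments of both operations gives the \defn{mirror image} of a skew lattice, and exchanges left- and right-handedness.

If $\bS/\DD$ is a chain, $\bS$ is a \defn{skew chain}. It is \defn{rectangular} if it has one $\DD$-class and \defn{primitive} if it has two. For $\DD$-classes $A>B$, the sets $A\land b\land A$ with $b\in B$ partition $B$ into \defn{$A$-cosets}, and the sets $B\lor a\lor B$ with $a\in A$ partition $A$ into \defn{$B$-cosets}. The natural partial order matches each $B$-coset in $A$ bijectively with each $A$-coset in $B$ \cite{Le93}. A skew lattice is \defn{categorical} if nonempty composites of these coset bijections along $A>B>C$ are again coset bijections, and \defn{strictly categorical} if, in addition, no such composite is empty. The latter holds if and only if no interval $\{x\mid c\leq x\leq a\}$ contains two distinct $\DD$-related elements \cite[Theorem 4.2]{KL}. The same condition on the sets $\{x\mid x\leq a\}$, or on the sets $\{x\mid x\geq c\}$, defines \defn{normal}, or \defn{conormal}, skew lattices. All four classes are varieties.

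A family $\FF$ of skew lattices \defn{characterizes} a variety $\VV$ if the members of $\VV$ are the skew lattices in which no member of $\FF$ embeds. A skew lattice is \defn{critical} for $\VV$ if it lies outside $\VV$ while its proper subalgebras lie in $\VV$. Every family characterizing $\VV$ contains a copy of each critical algebra.

Kinyon and Leech \cite[Theorem 3.3]{KL} proved that the categorical variety is characterized by certain left-handed skew chains $\bX_n$, $2\leq n\leq\omega$, and their mirror images. These skew chains $A>B>C$ are \defn{reflective}: $A$ is a single $C$-coset, $C$ is a single $A$-coset, and $B$ is a single \defn{$AC$-component}, that is, a single block of the join of its two coset partitions. The study of three-class skew chains was continued by Kinyon, Leech and Pita Costa \cite{KLP}, who characterized the distributive ones by their components.

Our aim is to find every theorem of the Kinyon--Leech form. In Section 2 we show that the varieties characterized by reflective skew chains correspond to pairs of certain normal subgroups of a free group. There are continuum many of them. The main result, Theorem \ref{thm:main}, determines when a countable family suffices: \emph{this happens exactly when both subgroups belong to one of the three sequences} \eqref{eq:list}. In these cases we give the irredundant forbidden family. In all other cases there are continuum many critical algebras. The categorical variety corresponds to the pair $(M_1,M_1)$ from this list.

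Section 4 answers \cite[Problem 4.5]{KL} affirmatively. This is used in Section 5, where we show that an infinite forbidden algebra such as $\bX_\omega$ can rarely be avoided: \emph{exactly forty varieties are characterized by families of finite skew chains} (Theorem \ref{thm:forty}).

We first reduce everything to the left-handed case. Let $\UU$ and $\UU'$ be varieties of left-handed skew lattices containing the same lattices. Denote by $[\UU,\UU']$ the class of all $\bS$ such that $\bS/\RR$ is in $\UU$ and the mirror image of $\bS/\LL$ is in $\UU'$. This is a variety, because $p=q$ holds in $\bS/\RR$ exactly when $p\land q=q$ and $q\land p=p$ hold in $\bS$. By the decomposition above, each variety of skew lattices has this form for a unique pair $\UU,\UU'$.

As observed in the proof of \cite[Theorem 3.3]{KL}, a skew chain in $\bS/\RR$ with finitely many classes embeds in $\bS$: choose $t_0<\dots<t_n$, one in each class of its preimage, and take the union of their $\LL$-classes in that preimage. Hence, \emph{if families $\FF$ and $\FF'$ of such skew chains characterize $\UU$ and $\UU'$ among left-handed skew lattices, then $\FF$ and the mirror images of the members of $\FF'$ together characterize $[\UU,\UU']$.} Conversely, the left-handed members of a family characterizing $[\UU,\UU']$ characterize $\UU$ among left-handed skew lattices, and similarly for $\UU'$. Characterizations of left-handed varieties are always meant in this relative sense.

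In a left-handed skew lattice we use the notation
\[
xy=x\land y\,,\qquad x+y=y\lor x\,.
\]
The axioms then say that both operations are associative and idempotent, and that
\begin{equation}\label{eq:axioms}
xyx=xy\,,\qquad x+y+x=x+y\,,\qquad x(y+x)=(x+y)x=x=x+yx=xy+x\,.
\end{equation}
Exchanging the two operations preserves these laws and reverses the order; this is what we mean by duality. The following facts will be used without comment:
\[
y\preceq x\iff yx=y\iff x+y=x\,,\qquad y\leq x\iff xy=y\iff y+x=x\,.
\]
Also $xy\leq x\leq x+y$, and the maps $y\mapsto xy$ and $y\mapsto x+y$ preserve $\leq$. For classes $A>B$ the cosets are $Ab$ and $B+a$. The only element of $Ab$ below $a$ is $ab$, and the only element of $B+a$ above $b$ is $b+a$.

\section{Reflective skew chains}

By a \defn{colored graph} we mean a nonempty bipartite multigraph $\Gamma$, with its two sides named \defn{upper} and \defn{lower}, whose edges are colored by a nonempty set $I$ so that every vertex is on exactly one edge of each color. A colored graph with two vertices is a \defn{dipole}.

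Given $\Gamma$, let $B$ be its edge set, and let $A=\{a_i\mid i\in I\}$ and $C=\{c_i\mid i\in I\}$, where $a_i$ and $c_i$ have color $i$. Regard these three sets as levels $A>B>C$, and define an algebra $\bR(\Gamma)$ on their disjoint union as follows.
\begin{itemize}
\item $xy$ has the color of $x$ and the lower of the levels of $x$ and $y$. If that level is $B$, then $xy$ has the same upper end as the first of $x,y$ lying in $B$.
\item $x+y$ has the color of $x$ and the higher of the levels of $x$ and $y$. If that level is $B$, then $x+y$ has the same lower end as the first of $x,y$ lying in $B$.
\end{itemize}

\begin{lemma}\label{lem:graphs}
$\bR(\Gamma)$ is a left-handed skew chain with classes $A>B>C$, and it determines $\Gamma$ up to the names of the colors. Moreover:
\begin{enumerate}[label=\emph{\roman*)}]
\item Its subalgebras meeting all three classes are the $\bR(\Gamma')$, where $\Gamma'$ arises by keeping a nonempty set of colors and then a nonempty set of components;
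\item The left-handed reflective skew chains are, up to isomorphism, the $\bR(\Gamma)$ with $\Gamma$ connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $(xy)z$ and $x(yz)$ have the color of $x$ and the least of the three levels. If that level is $B$, both have the same upper end as the first of $x,y,z$ lying in $B$. So multiplication is associative, and dually so is addition. Idempotence and \eqref{eq:axioms} follow at once from the definition. The $A$-cosets in $B$ are the sets of edges at an upper vertex, the $C$-cosets are the sets of edges at a lower vertex, and the edges below $a_i$ are those of color $i$. This recovers $\Gamma$.

Since $xy$ and $x+y$ have the color of $x$, the same colors occur in all classes of a subalgebra. Given those colors, closure under the operations says that if an edge is present, then so are all adjacent edges of those colors. This proves (i).

If $\Gamma$ is connected, $\bR(\Gamma)$ is clearly reflective. Conversely, let $A>B>C$ be left-handed and reflective. The order matches $A$ with $C$, say $a_i>c_i$ for $i\in I$. Each $b\in B$ is below some $a_i$ and above some $c_j$. Transitivity gives $i=j$, so this index is unique; call it the color of $b$. Every coset in $B$ has exactly one element of each color. Viewing $b$ as an edge from $Ab$ to $C+b$, we get a connected colored graph, and the operations are those described above.
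\end{proof}

\begin{example}
If $\Gamma$ is a two-colored cycle with $2n$ edges, then $\bR(\Gamma)$ is the skew chain $\bX_n$ of \cite{KL}. The two-way infinite path gives $\bX_\omega$. A dipole gives the direct product of a three-element chain and a rectangular skew lattice.
\end{example}

Let $W=\langle s_1,s_2,\ldots\mid s_i^2=1\rangle$, and let $E$ be its subgroup of words of even length. The group $E$ is free on the elements $s_1s_i$, $i\geq2$. Put $W_k=\langle s_1,\dots,s_k\rangle$ and $E_k=E\cap W_k$. A \defn{substitution} is an endomorphism of the form $s_i\mapsto s_{f(i)}$. A normal subgroup of $E$ is \defn{admissible} if it is closed under substitutions.

A colored graph \defn{obeys} $w=s_{i_1}\cdots s_{i_{2r}}\in E$ if, for every assignment $f$ of colors to indices, every walk that starts at an upper vertex and has colors $f(i_1),\dots,f(i_{2r})$ is closed. Each $f$ gives an action of $E$ on the upper vertices, and the words obeyed are those in the kernels of all these actions. Hence the words obeyed by any class of graphs form an admissible subgroup.

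For $H\leq E_k$, let $\Gamma_k(H)$ be the Schreier graph with vertices $Hg$, $g\in W_k$. The vertex $Hg$ is upper when $g$ is even, and an edge of color $i$ joins $Hg$ to $Hgs_i$. Every connected graph with colors $1,\dots,k$ has this form. For admissible $N$,
\begin{equation}\label{eq:schreier}
\Gamma_k(H)\text{ obeys all words of }N\quad\iff\quad N\cap E_k\leq H\,.
\end{equation}

Next we turn words into identities. A \defn{frame} in a left-handed skew lattice is a list of pairs $(a_i,c_i)$, $1\leq i\leq k$, repetitions allowed, such that for all $i,j$,
\[
a_i\gD a_j\,,\qquad c_i\gD c_j\,,\qquad a_ic_j=c_i\,,\qquad c_i+a_j=a_i\,.
\]
When $a_1\neq c_1$, these pairs are mutually parallel in the sense of \cite[\S2]{KL}. Define terms in the variables $x,v,y_1,\dots,y_k$ by
\[
c=xvy_1\cdots y_k\,,\quad a=x+y_1+\dots+y_k\,,\quad c_i=(y_i+a)c\,,\quad a_i=c_i+a\,,\quad b_0=a_1x\,.
\]
Their values always form a frame with $c_1\leq b_0\leq a_1$. Indeed, $c\leq x\leq a$, $c_i\gD c$ and $a_i\gD a\gD y_i+a$. Thus $c_i+a_j=c_i+a=a_i$, while $a_ic_j=a_ic$ is independent of $j$ and equals $c_i$ when $j=i$. Finally $c_1=a_1c\leq a_1x\leq a_1$. Conversely, any frame and any $b_0$ between $c_1$ and $a_1$ are reproduced by the assignment $x\mapsto b_0$, $v\mapsto c_1$, $y_i\mapsto a_i$.

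For $w=s_{i_1}\cdots s_{i_{2r}}\in E_k$, let $\varepsilon_w$ be the identity
\[
a_1b_r=b_0\,,\qquad\text{where}\quad b_t=c_{i_{2t}}+a_{i_{2t-1}}b_{t-1}\quad(1\leq t\leq r)\,.
\]

\begin{lemma}\label{lem:identity}
Let $\bS$ be left-handed. If $\bS$ satisfies $\varepsilon_w$ and $\bR(\Gamma)$ embeds in $\bS$, then $\Gamma$ obeys $w$. If $\bS$ fails $\varepsilon_w$, then it contains some $\bR(\Gamma)$ where $\Gamma$ is connected, has finitely many colors, and does not obey $w$.
\end{lemma}
\begin{proof}
In $\bR(\Gamma)$, an assignment $f$ gives the frame $(a_{f(i)},c_{f(i)})$. Let $b_0$ be the edge of color $f(1)$ at an upper vertex $p$. Then $b_t$ is the $2t$-th edge of the walk from $p$ prescribed by $w$ and $f$. So $a_1b_r=b_0$ says precisely that this walk ends at $p$. The first assertion follows.

Now suppose that $\varepsilon_w$ fails in $\bS$ for some frame and some $b_0$. If $b_0=a_1$, then each $b_t$ is some $a_i$. If $b_0=c_1$, then each $b_t$ is some $c_i$. In both cases $a_1b_r=b_0$, so in fact $c_1<b_0<a_1$. Let $A$ and $C$ consist of the $a_i$ and the $c_i$, and let $B$ consist of all $b\gD b_0$ with $c_i<b<a_i$ for some $i$. For such $b$ and any $j$, both $a_jb$ and $c_j+b$ lie between $c_j$ and $a_j$, and
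\[
bc_j=ba_ic_j=c_i\,,\qquad b+a_j=b+c_i+a_j=a_i\,.
\]
Thus $A\cup B\cup C$ is a subalgebra. Replacing $B$ by the $AC$-component of $b_0$ leaves a reflective subalgebra $\bR(\Gamma)$ with at most $k$ colors. By the first paragraph, $\Gamma$ does not obey $w$.
\end{proof}

For admissible $N$, let $\CC(N)$ be the variety of left-handed skew lattices satisfying $\varepsilon_w$ for all $w\in N$. By Lemmas \ref{lem:graphs} and \ref{lem:identity}, $\CC(N)$ is characterized by reflective skew chains, and $\bR(\Gamma)\in\CC(N)$ if and only if $\Gamma$ obeys $N$. A graph obeys $E$ exactly when it is a disjoint union of dipoles, so $\CC(E)$ is the variety of left-handed categorical skew lattices \cite[Proposition 3.4]{KL}.

\begin{theorem}\label{thm:type}
\leavevmode
\begin{enumerate}[label=\emph{\roman*)}]
\item For each left-handed variety $\UU\supseteq\CC(E)$ there is a unique admissible $N$, the \defn{type} of $\UU$, such that $\bR(\Gamma)\in\UU$ if and only if $\Gamma$ obeys $N$.
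\item The map $(N,N')\mapsto[\CC(N),\CC(N')]$ is an inclusion-reversing bijection from pairs of admissible subgroups onto the varieties characterized by reflective skew chains.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Uniqueness follows from \eqref{eq:schreier}. Let $N$ consist of the words obeyed by every graph whose skew chain is in $\UU$, and let $\Gamma$ obey $N$. We must show that $\bR(\Gamma)\in\UU$. A finitely generated subalgebra involves finitely many colors, so we may assume that the colors are $1,\dots,k$.

Let $\Gamma_0$ be a disjoint union of dipoles with these colors, one for each component of $\Gamma$. Then $\bR(\Gamma_0)\in\UU$. For each $w\in E_k\setminus N$, choose a graph $\Gamma_w$ with $\bR(\Gamma_w)\in\UU$, an assignment $f_w$, and an upper vertex $p_w$ moved by $w$ under $f_w$. Define a colored graph $\Pi$ as follows. Its upper (lower) vertices are the tuples of upper (lower) vertices of $\Gamma_0$ and the $\Gamma_w$. Its edges of color $i$ are the tuples of edges having color $i$ in $\Gamma_0$ and color $f_w(i)$ in $\Gamma_w$. Then $\bR(\Pi)$ embeds in $\bR(\Gamma_0)\times\prod_w\bR(\Gamma_w)$, and so lies in $\UU$.

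For each upper vertex $p_0$ of $\Gamma_0$, the stabilizer of $(p_0,(p_w)_w)$ in $E_k$ is contained in $N$, and hence fixes every upper vertex of $\Gamma$. Therefore the component of this tuple covers the component of $\Gamma$ corresponding to $p_0$, by a map preserving sides and colors. Different $p_0$ give different components of $\Pi$. Thus $\bR(\Gamma)$ is a homomorphic image of a subalgebra of $\bR(\Pi)$.

(ii) Let a left-handed variety $\UU$ be characterized by reflective skew chains. It contains all left-handed skew lattices with at most two classes, and therefore $\bR(\Gamma)$ for every dipole $\Gamma$. None of the latter is forbidden, so $\UU\supseteq\CC(E)$. If $N$ is its type, then $\UU$ and $\CC(N)$ contain the same reflective skew chains, and so are equal. The reduction of Section 1 completes the proof.
\end{proof}

Every fully invariant subgroup of $E$ is admissible. Since there are continuum many varieties of groups \cite{Ol}, there are continuum many varieties in (ii).

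\section{Countable families of forbidden subalgebras}

Write $\adm{Y}$ for the least admissible subgroup containing $Y\subseteq E$. We call the following subgroups \defn{tame}:
\begin{equation}\label{eq:list}
\begin{aligned}
M_n&=\adm{(s_1s_2)^n} &&(n\geq0)\,,\\
P_m&=\adm{(s_1s_2)^3,\ (s_1s_2s_3)^{2m}} &&(m\geq1)\,,\\
Q_m&=\adm{(s_1s_2)^3,\ (s_1s_2s_1s_3)^{3m}} &&(m\geq1)\,.
\end{aligned}
\end{equation}
Note that $\adm{Y}\cap E_k$ is the normal closure in $E_k$ of those substitution instances of words of $Y$ that lie in $E_k$. This is seen by applying the substitution that fixes $s_1,\dots,s_k$ and sends all other letters to $s_1$. Since conjugation by $s_i$ inverts $(s_is_j)^n$, that word has the same normal closure in $E_k$ as in $W_k$. Hence $E_k/(M_n\cap E_k)$ is the even subgroup of the Coxeter group of rank $k$ with all exponents equal to $n$, where $0$ stands for $\infty$.

In particular, $\Delta=E_3/(M_3\cap E_3)$ is the orientation-preserving part of the group generated by the reflections $s_1,s_2,s_3$ in the sides of an equilateral triangle. We recall its familiar structure. Each element is a translation or a rotation conjugate in $\Delta$ to some $s_is_j$, $i\neq j$. The translations can be identified with $\mathbb{Z}[\zeta]$, where $\zeta=e^{2\pi i/3}$, so that $\tau=s_1s_2s_1s_3$ corresponds to $1$. Rotations act on them as multiplication by $\zeta^{\pm1}$. Permutations of the three letters act by isometries; the exchange of $s_1$ and $s_2$ is a reflection fixing $\tau$, so it acts as complex conjugation. Finally, $(s_1s_2s_3)^2$ is a translation $\sqrt3$ times as long as $\tau$, and so generates the ideal $(\sqrt{-3})$.

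Identifying any two letters in the second generator of $P_m$ or $Q_m$ gives an element of $M_3$. So $P_m$ and $Q_m$ meet $E_2$ in $M_3\cap E_2$, and the images of $P_m\cap E_3$ and $Q_m\cap E_3$ in $\Delta$ are the ideals $(m\sqrt{-3})$ and $(3m)$. In particular, \eqref{eq:list} has no repetitions.

Two lemmas will dispose of the subgroups that are not tame.

\begin{lemma}\label{lem:wild}
Let $M\subsetneq N$ be admissible, with $M\cap E_j=N\cap E_j$. Suppose that $E_{j+1}/(M\cap E_{j+1})$ has a nonabelian free subgroup. Then every left-handed variety $\UU\supseteq\CC(E)$ of type $N$ has continuum many nonisomorphic critical reflective skew chains.
\end{lemma}
\begin{proof}
Let $k$ be least with $N\cap E_k\not\leq M$, and pick $w\in(N\cap E_k)\setminus M$. As $k>j$, the group $E_k/(M\cap E_k)$ contains a free group of infinite rank. After deleting finitely many of its basis elements, we may assume that it does not contain the image of $w$. The subsets of the basis then give continuum many subgroups $H$ with $M\cap E_k\leq H\leq E_k$ and $w\notin H$.

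By \eqref{eq:schreier}, each $\Gamma_k(H)$ obeys $M$ but not $N$, so $\bR(\Gamma_k(H))\notin\UU$. A subalgebra with at most two classes is in $\CC(E)$. As $\Gamma_k(H)$ is connected, any other proper subalgebra is $\bR(\Gamma')$, where $\Gamma'$ obeys $M$ and has fewer than $k$ colors. Such a graph obeys $N$ because $N\cap E_{k-1}\leq M$. Thus $\bR(\Gamma_k(H))$ is critical. Finally, $H$ is determined by the graph, an upper vertex and a numbering of the colors. So each isomorphism type comes from only countably many $H$.
\end{proof}

The second construction below follows the method of Hermitian forms that McMullen and Schulte use for locally toroidal polytopes of type $\{6,3,3\}$; see \cite[Chapter 11]{MS}. We also need a standard consequence of the classification of actions on hyperbolic spaces \cite[\S\S3.1, 8.2]{Gr}: \emph{if a group of isometries of complex hyperbolic space has no orbit of one or two points, either in the space or on its boundary, then it has a nonabelian free subgroup.}

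\begin{lemma}\label{lem:free}
Let $M$ be $M_3$, or $Q_m$ with $m\geq1$, or $P_m$ with $m\geq2$. Then $E_4/(M\cap E_4)$ has a nonabelian free subgroup.
\end{lemma}
\begin{proof}
Free subgroups lift along surjections, and the property passes to subgroups of finite index. So it suffices to find involutions $\sigma_1,\dots,\sigma_4$ that satisfy all substitution instances of the generators of $M$ and generate a group with a nonabelian free subgroup. As $M_3\leq Q_m\leq Q_1$, we need only treat $Q_1$ and $P_m$.

For $Q_1$, let $F=\langle u,v\mid u^3=v^3=1\rangle$, a group with nonabelian free subgroups. Let $t_{pq}(g)$ be the monomial $3\times3$ matrix over $F$ with $g$ in position $(p,q)$, $g^{-1}$ in position $(q,p)$, and $1$ in the remaining diagonal position. Put
\[
\sigma_1=t_{12}(1)\,,\quad\sigma_2=t_{12}(u)\,,\quad\sigma_3=t_{13}(1)\,,\quad\sigma_4=t_{13}(v)\,.
\]
Conjugation by $\operatorname{diag}(1,1,v)$ fixes $\sigma_1,\sigma_2$ and sends $\sigma_4$ to $\sigma_3$. Conjugation by $\operatorname{diag}(1,u,1)$ fixes $\sigma_3,\sigma_4$ and sends $\sigma_2$ to $\sigma_1$. So, up to simultaneous conjugacy, any three of the $\sigma_i$ have their nonzero entries in one cyclic group of order $3$, with product $1$ in each matrix. An even word in them is diagonal or has the shape of a $3$-cycle, and in both cases its cube is $1$. Thus the required relations hold. The matrices $\sigma_2\sigma_1=\operatorname{diag}(u,u^{-1},1)$ and $\sigma_4\sigma_3=\operatorname{diag}(v,1,v^{-1})$ generate a group mapping onto $F$.

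For $P_m$ with $m\geq2$, put
\[
\eta=e^{\pi i/(3m)}\,,\qquad \kappa=\frac1{2\sin(\pi/(3m))}\geq1\,,\qquad\rho=\sqrt{3\kappa^2-2}>0\,.
\]
Give $\mathbb{C}^4$ the form $\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2+x_3\bar y_3-x_4\bar y_4$, and let
\[
v_1=(1,-\eta,0,0)\,,\qquad v_2=(0,1,-1,0)\,,\qquad v_3=(\kappa,\kappa\eta,\kappa\bar\eta,\rho)\,.
\]
Then $\langle v_j,v_j\rangle=2$, $|\langle v_1,v_2\rangle|=|\langle v_2,v_3\rangle|=1$ and $\langle v_1,v_3\rangle=0$. Hence the reflections $r_j(x)=x-\langle x,v_j\rangle v_j$ define an action of $\operatorname{Sym}(4)$, with $r_j$ representing $(j,j+1)$. The antiunitary involution
\[
\sigma_1(x)=(\bar x_1,\bar x_3,\bar x_2,\bar x_4)
\]
sends $v_2$ to $-v_2$ and fixes $v_3$, so it commutes with $r_2$ and $r_3$. Consequently $\sigma_i=g\sigma_1g^{-1}$, for $g\in\operatorname{Sym}(4)$ with $g(1)=i$, is well defined, and $\operatorname{Sym}(4)$ permutes the $\sigma_i$ according to their indices. Direct calculation gives
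\begin{align*}
\sigma_2(x)&=(\bar\eta\bar x_3,\eta^2\bar x_2,\bar\eta\bar x_1,\bar x_4)\,,&
\sigma_1\sigma_2(x)&=(\eta x_3,\eta x_1,\eta^{-2}x_2,x_4)\,,\\
\sigma_3(x)&=(\bar\eta\bar x_2,\bar\eta\bar x_1,\eta^2\bar x_3,\bar x_4)\,,&
(\sigma_1\sigma_2\sigma_3)^2(x)&=(\eta^6x_1,x_2,\eta^{-6}x_3,x_4)\,.
\end{align*}
Thus $(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2\sigma_3)^{2m}=1$. The other instances with distinct indices follow by symmetry, and those with a repeated index are trivial.

The group $G=\langle\sigma_1,r_1,r_2,r_3\rangle$ acts isometrically on complex hyperbolic space, which we view as the unit ball of $\mathbb{C}^3$ in the chart $x_4=1$. The two maps in the right column act linearly on this chart. They act irreducibly: the second has $1$ as a simple eigenvalue, as $\eta^6\neq1$, and the first permutes the axes cyclically, so the algebra they generate contains all matrix units. Hence an orbit of at most two points in the closed ball can only be $\{0\}$. But $r_3$ moves $0$, since $r_3(0,0,0,1)=(0,0,0,1)+\rho v_3$. So $G$ has a nonabelian free subgroup. The same is true of $\langle\sigma_1,\dots,\sigma_4\rangle$, which is normal of index at most $24$ in $G$.
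\end{proof}

For tame $N$, define a family $\FF(N)$ of reflective skew chains as follows.
\begin{enumerate}[label=\alph*)]
\item $\FF(M_0)$ is empty.
\item For $n\geq1$, $\FF(M_n)$ consists of $\bX_\omega$ and the $\bX_d$ with $d\nmid n$.
\item For $N=P_m$ or $N=Q_m$, $\FF(N)$ consists of $\FF(M_3)$ and the $\bR(\Gamma_3(H))$ such that $M_3\cap E_3\leq H\leq E_3$ and $N\cap E_3\not\leq H$.
\end{enumerate}
The new graphs in (c) are the quotients of the three-colored hexagonal tiling by those subgroups of $\Delta$ that do not contain the ideal $(m\sqrt{-3})$ or $(3m)$, respectively. Every subgroup of $\Delta$ is finitely generated, so each $\FF(N)$ is countable.

\begin{theorem}\label{thm:main}
A variety of skew lattices is characterized by a countable family of reflective skew chains if and only if it is $[\CC(N),\CC(N')]$ with $N$ and $N'$ tame. More precisely:
\begin{enumerate}[label=\emph{\roman*)}]
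\item If $N$ and $N'$ are tame, then $[\CC(N),\CC(N')]$ is finitely based, and is characterized by $\FF(N)$ together with the mirror images of the members of $\FF(N')$. All these algebras are critical.
\item Let $[\UU,\UU']$ be any variety containing the categorical skew lattices. If the type of $\UU$ or of $\UU'$ is not tame, then $[\UU,\UU']$ has continuum many nonisomorphic critical reflective skew chains. Hence no countable family of skew lattices characterizes it.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from (i), (ii) and Theorem \ref{thm:type}. It suffices to treat the left-handed parts.

(i) A graph obeys $N$ as soon as it obeys the one or two generators in \eqref{eq:list}. By Lemma \ref{lem:identity}, the corresponding identities define $\CC(N)$. Let $\bS\notin\CC(N)$ be left-handed. It contains some $\bR(\Gamma)$ with $\Gamma$ failing a generator. If $\Gamma$ fails the generator $(s_1s_2)^n$, where $n=3$ for $P_m$ and $Q_m$, keep the two colors and the component of an offending walk. This gives a member of $\FF(M_n)$. Otherwise $\Gamma$ obeys $M_3$ and fails the second generator, and the same procedure gives one of the three-colored algebras in (c).

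Conversely, no member of $\FF(N)$ is in $\CC(N)$. Its proper subalgebras have at most two classes or fewer colors. A graph with one color obeys every word, and a graph with two colors that obeys $M_3$ also obeys $P_m$ and $Q_m$. So all members of $\FF(N)$ are critical.

(ii) Let $N$ be admissible. We show that $N$ is tame or Lemma \ref{lem:wild} applies. The group $N\cap E_2$ is generated by $(s_1s_2)^n$ for some $n\geq0$. Then $M_n\leq N$ and $M_n\cap E_2=N\cap E_2$.

We first make an observation: \emph{if $n$ is prime, $M\leq N$ is admissible and $E/M$ is an elementary abelian $n$-group, then $N=M$.} Otherwise $N$ contains a product $\prod_{i\geq2}(s_1s_i)^{e_i}$ with some $e_j$ prime to $n$. Substituting $s_2$ for $s_j$ and $s_1$ for all other letters gives $(s_1s_2)^{e_j}\in N$, a contradiction.

If $n=1$, then $N=E=M_1$. If $n=2$, the observation gives $N=M_2$. If $n=0$ or $n\geq4$, then $E_3/(M_n\cap E_3)$ is free of rank two or is the hyperbolic triangle group of type $(n,n,n)$. It has a nonabelian free subgroup, so either $N=M_n$ or Lemma \ref{lem:wild} applies with $M=M_n$ and $j=2$.

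There remains $n=3$. Let $\Lambda$ be the image of $N\cap E_3$ in $\Delta$. It is normal and contains no $s_is_j$ with $i\neq j$, so it consists of translations and is an ideal of $\mathbb{Z}[\zeta]$. Exchanging $s_1$ and $s_2$ shows that it is invariant under complex conjugation. As $3$ is the only ramified prime, $\Lambda$ is $(d)$ or $(d\sqrt{-3})$ for an integer $d\geq0$. In the first case $\tau^d\in N$, and substituting $s_1$ for $s_3$ gives $(s_1s_2)^d\in N$, so $3\mid d$. It follows that $M=\adm{N\cap E_3}$ is $M_3$, some $Q_m$ or some $P_m$. Clearly $M\leq N$ and $M\cap E_3=N\cap E_3$.

Suppose that $M=P_1$. For $x_i=s_1s_i$ we have
\[
x_ix_jx_i^{-1}x_j^{-1}=x_i(s_1s_js_i)^2x_i^{-1}\in M\,.
\]
So $E/M$ is an elementary abelian $3$-group, and $N=P_1$ by the observation. In all other cases Lemma \ref{lem:free} shows that either $N=M$ or Lemma \ref{lem:wild} applies with $j=3$.
\end{proof}

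For $N=N'=M_1$, part (i) is the theorem of Kinyon and Leech.

\section{Order-closed skew lattices}

A skew lattice is \defn{order-closed} if, for all classes $A>B$ and all $a,a'\in A$, $b,b'\in B$, the relations $a>b$, $a>b'$ and $a'>b$ force $a'>b'$. This condition is self-dual. It defines a variety containing all normal and all conormal skew lattices \cite[Theorem 4.4]{KL}. The following answers \cite[Problem 4.5]{KL}.

\begin{theorem}\label{thm:join}
For a skew lattice $\bS$, the following are equivalent.
\begin{enumerate}[label=\emph{\roman*)}]
\item $\bS$ is order-closed and strictly categorical;
\item $\bS$ is a subdirect product of a normal and a conormal skew lattice;
\item $\bS$ lies in the join of the varieties of normal and conormal skew lattices.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). Also (iii) implies (i), since (i) defines a variety containing both given varieties. Assume (i). As $\bS$ embeds in $\bS/\RR\times\bS/\LL$, we may take $\bS$ to be left-handed. We claim that
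\begin{equation}\label{eq:oc}
x\gD y\,,\quad x,y\leq a\,,\quad a\preceq w\qquad\Longrightarrow\qquad x+w=y+w\,.
\end{equation}
Replacing $a$ by $a+w$, assume that $a\gD w$. If $x\gD a$, then $x=a=y$. Otherwise $a>x$, $a>y$ and $x+w>x$, whence $x+w>y$. Thus $x+w=y+x+w=y+w$.

Write $x\mathrel{\nu}y$ if $x\gD y$ and $x,y$ have a common upper bound. By \eqref{eq:oc}, this holds if and only if $x\gD y$ and $x+w=y+w$ for all sufficiently large $w$ in the directed preorder $\preceq$. So $\nu$ is an equivalence relation. Let $x\mathrel{\nu}y$ with upper bound $a$, and let $z\in S$. Then
\[
xz,\,yz\leq a\,,\qquad zx,\,zy\leq z\,,\qquad z+x,\,z+y\leq z+a\,,
\]
while $x+z$ and $y+z$ are both below $x+z+a=y+z+a$, again by \eqref{eq:oc}. Hence $\nu$ is a congruence. Two $\DD$-related elements below the class of $a$ in $\bS/\nu$ have representatives $ax$ and $ay$ that are $\DD$-related and lie below $a$, so they coincide. Thus $\bS/\nu$ is normal.

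Dually, being $\DD$-related with a common lower bound is a congruence $\nu'$ with conormal quotient. Elements related by $\nu\cap\nu'$ are $\DD$-related and lie in a common interval. Since $\bS$ is strictly categorical, they are equal.
\end{proof}

To find the forbidden subalgebras of this join, we use coverings of ordered sets.

\begin{lemma}\label{lem:cover}
Let $\bS$ be left-handed, and let $\pi$ be a map of an ordered set $T$ onto $S$. Suppose that, for each $x\in T$, $\pi$ restricts to order isomorphisms from the principal down-set and up-set of $x$ onto those of $\pi(x)$. Then $T$ carries a left-handed skew lattice with the given order, $\pi$ is a homomorphism, and the classes of $T$ are the preimages of those of $\bS$.
\end{lemma}
\begin{proof}
Let $xy$ be the element $\leq x$ over $\pi(x)\pi(y)$, and let $x+y$ be the element $\geq x$ over $\pi(x)+\pi(y)$. Both $(xy)z$ and $x(yz)$ are $\leq x$ and have the same image, so they are equal. The same reasoning gives $xx=x$, $xyx=xy$ and $x(y+x)=x$. It gives $(x+y)x=x$ when applied below $x+y$. The other laws are dual. Finally, $xy=y$ exactly when $y\leq x$, and $xy=x$ exactly when $\pi(x)\preceq\pi(y)$.
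\end{proof}

\begin{example}
Let $\bZ_n$ have elements $z_i$ with $i\in\mathbb{Z}/4n$, or $i\in\mathbb{Z}$ if $n=\omega$, ordered by $z_i>z_{i\pm1}$ for even $i$. For $n=1$ this is the order of the left-handed primitive skew lattice $\{z_0,z_2\}>\{z_1,z_3\}$ with singleton cosets. By Lemma \ref{lem:cover}, reduction modulo $4$ makes every $\bZ_n$ a primitive skew lattice, whose cosets are the four residue classes. These are instances of Leech's description of primitive skew lattices \cite{Le93}.
\end{example}

\begin{proposition}\label{prp:Z}
The order-closed variety is characterized by the $\bZ_n$, $2\leq n\leq\omega$, and their mirror images.
\end{proposition}
\begin{proof}
For $n\geq2$, the elements $z_0,z_2,z_1,z_{-1}$ show that $\bZ_n$ is not order-closed. Conversely, let $a,a',b,b'$ violate the definition in a left-handed skew lattice. They lie in four different cosets, whose union is a subalgebra. In it each element is comparable with exactly two others, one from each coset in the opposite class. The component of $a$ in the comparability graph is therefore a cycle or a two-way infinite path, visiting the four cosets in rotation. It is a subalgebra, since $xy\leq x\leq x+y$. The cosets and the order determine the operations, so it is a copy of some $\bZ_n$. Here $n\neq1$ because $a'\not>b'$.
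\end{proof}

Adding the two four-element skew chains of \cite[Theorem 4.2(iv)]{KL} gives a family characterizing the join in Theorem \ref{thm:join}.

\section{Finite forbidden subalgebras}

Until the final theorem, all skew lattices are left-handed. A skew lattice is the \defn{ordinal sum} of subalgebras $\bS_1,\dots,\bS_r$ if they partition it and $x>y$ whenever $x\in S_i$, $y\in S_j$ and $i<j$. Write $\bS^{01}$ for $\bS$ with a new least and a new greatest element. Collapsing everything above $\bS_i$, and everything below it, is a homomorphism to $\bS_i^{01}$. So an ordinal sum embeds in $\prod_i\bS_i^{01}$.

Let $\bK_{n_1\cdots n_r}$ be the ordinal sum of rectangular skew lattices of orders $n_1,\dots,n_r$, listed from the top. We call the following eight varieties \defn{standard}.
\begin{center}
\begin{tabular}{ll|ll}
variety & forbidden & variety & forbidden\\ \hline
trivial & $\bK_{11},\bK_2$ & normal & $\bK_{12}$\\
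rectangular & $\bK_{11}$ & conormal & $\bK_{21}$\\
lattices & $\bK_2$ & strictly categorical & $\bK_{121}$\\
normal and conormal & $\bK_{12},\bK_{21}$ & all & none
\end{tabular}
\end{center}

Call a variety $\UU$ \defn{finitely determined} if a skew lattice belongs to $\UU$ whenever all its finite subalgebras do. This is the case if $\UU$ is characterized by finite algebras. A finitely generated skew chain has finitely many classes. Hence, in showing that a skew chain $\bS$ belongs to a variety, we may assume that its classes are $S_0<\dots<S_n$.

\begin{lemma}\label{lem:normal}
Every normal skew chain is in the variety generated by $\bK_{21}$, and every conormal one is in the variety generated by $\bK_{12}$. A skew chain with both properties is in the variety generated by $\bK_{11}$ and $\bK_2$.
\end{lemma}
\begin{proof}
Let $\bS$ be normal. For $x\in S_i$ and $j\leq i$, let $x_j$ be the unique element of $S_j$ with $x_j\leq x$. Since $xy$ and $x+y$ are comparable with $x$, the map $x\mapsto x_0$ is a homomorphism onto $S_0$. For $j\geq1$, regard the set $U_j$ of $S_{j-1}$-cosets in $S_j$ as a rectangular skew lattice, and adjoin a least element $0$. For $x\in S_i$, let $\varphi_j(x)$ be the coset of $x_j$ if $i\geq j$, and $0$ otherwise.

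To see that $\varphi_j$ is a homomorphism, the only case needing comment is $x+y$ with $\varphi_j(x)=0\neq\varphi_j(y)$. There
\[
(x+y)_j=x+y_j=(x+y_{j-1})+y_j\in S_{j-1}+y_j\,,
\]
as required. These homomorphisms separate points: they determine the class of $x$, and $x_j$ is the only element of $\varphi_j(x)$ above $x_{j-1}$. Now $S_0$ embeds in a power of $\bK_2$, and $U_j\cup\{0\}$ embeds in a power of $\bK_{21}$. If $\bS$ is also conormal, each $U_j$ is a singleton. The conormal case is dual.
\end{proof}

\begin{lemma}\label{lem:strict}
A finitely determined variety $\UU$ containing $\bK_{12}$ and $\bK_{21}$ contains every strictly categorical skew chain.
\end{lemma}
\begin{proof}
Let $\bS$ be such a skew chain. If $x>y$, the interval between them meets the class of any $z$ with $y\preceq z\preceq x$ in exactly one element, namely $x(y+z)$. Thus the interval is a chain, and the Hasse diagram of $\bS$ has exactly one descending path from $x$ to $y$.

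Take the universal cover of each component of the Hasse diagram, and order the vertices of the resulting forest by descending paths. Unique path lifting shows that Lemma \ref{lem:cover} applies. We get a strictly categorical skew chain $\bT$ that maps onto $\bS$ and whose Hasse diagram is a forest.

Suppose that $\bT$ contains $\bZ_m$ with $2\leq m<\omega$. Let $p_i$ be the monotone path between $z_i$ and $z_{i+1}$. Two of these paths with nonconsecutive indices are disjoint. Indeed, if the paths for $a>b$ and $a'>b'$ met, then also $a>b'$ and $a'>b$, giving a $4$-cycle in the comparability graph of $\bZ_m$. Thus $p_1$ and $p_3$ are disjoint, and are joined by each of the two disjoint connected subgraphs $p_2$ and $p_4\cup\dots\cup p_{4m}$. This is impossible in a forest.

By Proposition \ref{prp:Z}, each finite subalgebra of $\bT$ is order-closed. By Theorem \ref{thm:join} it is a subdirect product of a normal and a conormal skew chain, so it is in $\UU$ by Lemma \ref{lem:normal}. Hence $\bT\in\UU$, and therefore $\bS\in\UU$.
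\end{proof}

\begin{lemma}\label{lem:all}
A finitely determined variety $\UU$ containing $\bK_{121}$ contains every skew chain.
\end{lemma}
\begin{proof}
The class of all $\bS$ with $\bS^{01}\in\UU$ is closed under images, subalgebras and products, and is finitely determined. It contains $\bK_{12}$ and $\bK_{21}$, since the ordinal sums $\bK_{1121}$ and $\bK_{1211}$ embed in powers of $\bK_{121}$. By Lemma \ref{lem:strict} it contains all skew lattices with at most two classes. Consequently \emph{$\UU$ contains every ordinal sum of skew lattices having at most two classes each.}

Now let $\bS$ be any skew chain. Regard $S_j$ as the edge set of a bipartite graph, in which the upper end of $x$ is its $S_{j+1}$-coset and the lower end is its $S_{j-1}$-coset. If one of these classes does not exist, give every edge its own end on that side. Let $T_j$ be the edge set of the forest formed by the universal covers of the components. Let $T$ be the disjoint union of the $T_j$, with projection $\pi:T\to S$.

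For $x\in T_i$ and $y\in T_j$, put $xy=x$ if $i\leq j$. If $i>j$, let $xy$ be the edge over $\pi(x)\pi(y)$ with the same upper end as $y$. This edge exists: choosing $u\in S_{j+1}$ above $\pi(y)$, we have $\pi(x)\pi(y)=(\pi(x)u)\pi(y)\in S_{j+1}\pi(y)$. Define $x+y$ dually.

Both $(xy)z$ and $x(yz)$ have the same image, and have the same upper end as the first of $x,y,z$ of least level. So they are equal. Likewise $(x+y)x$ has the same image and upper end as $x$, and so equals $x$. The laws $xx=x$, $xyx=xy$ and $x(y+x)=x$ follow by comparing levels, and the remaining laws are dual. Thus $\bT$ is a skew chain with classes $T_j$, and it maps onto $\bS$.

Let $A>B>C$ be consecutive classes of a finite subalgebra of $\bT$, and compute cosets in this subalgebra. All $A$-cosets in $B$ have the same size, as do all $C$-cosets. If both sizes exceeded $1$, each edge of $B$ would share each of its ends with another edge of $B$. This cannot happen in a finite forest. So either all of $A$ lies above all of $B$, or all of $B$ lies above all of $C$. The subalgebra is therefore an ordinal sum of skew lattices with at most two classes each, and so lies in $\UU$. Hence $\bT\in\UU$ and $\bS\in\UU$.
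\end{proof}

We now drop the assumption of left-handedness.

\begin{theorem}\label{thm:forty}
Exactly forty varieties of skew lattices are characterized by families of finite skew chains, the empty family included. They are the $[\UU,\UU']$ where $\UU$ and $\UU'$ are standard and contain the same lattices. Moreover, a variety characterized by any family of finite skew lattices contains the same skew chains as one of these forty.
\end{theorem}
\begin{proof}
Two standard varieties contain only trivial lattices, and the other six contain all lattices. This gives $2^2+6^2=40$ pairs. By Section 1, each of the resulting varieties is characterized by finite skew chains.

Let $[\UU,\UU']$ be characterized by finite algebras, so that $\UU$ and $\UU'$ are finitely determined. Let $\widehat{\UU}\supseteq\UU$ be obtained by forbidding those of $\bK_{11}$, $\bK_2$, $\bK_{12}$, $\bK_{21}$, $\bK_{121}$ that are not in $\UU$. The first two of these algebras embed in each of the next two, which both embed in the last. It follows that $\widehat{\UU}$ is standard.

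Every skew chain in $\widehat{\UU}$ is in $\UU$. For the first three standard varieties this holds because rectangular skew lattices embed in powers of $\bK_2$ and chains embed in powers of $\bK_{11}$. For the other five it is given by Lemmas \ref{lem:normal}, \ref{lem:strict} and \ref{lem:all}. The same applies to $\UU'$. Since $\bK_{11}$ lies in both or neither of $\UU$ and $\UU'$, the variety $[\widehat{\UU},\widehat{\UU'}]$ is one of the forty, and it has the same skew chains as $[\UU,\UU']$. If the latter is also characterized by skew chains, the two are equal.
\end{proof}

Theorem \ref{thm:main}(ii) restricts every variety that contains the categorical skew lattices and has a countable forbidden family. It does so only through the reflective members of the variety, and so it leaves the following open.

\begin{problem}
Which varieties are characterized by countable families of skew chains that need not be reflective?
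\end{problem}

\begin{thebibliography}{9}

\bibitem{Gr} M. Gromov, Hyperbolic groups, in \emph{Essays in Group Theory}, MSRI Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem{KL} M. Kinyon and J. Leech, Categorical skew lattices, arXiv:1201.3033 (2012).

\bibitem{KLP} M. Kinyon, J. Leech and J. Pita Costa, Distributivity in skew lattices, arXiv:1306.5598 (2013).

\bibitem{Le89} J. Leech, Skew lattices in rings, \emph{Algebra Universalis} \textbf{26} (1989), 48--72.

\bibitem{Le93} J. Leech, The geometric structure of skew lattices, \emph{Trans. Amer. Math. Soc.} \textbf{335} (1993), 823--842.

\bibitem{MS} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{Ol} A. Yu. Ol'shanskii, On the problem of a finite basis of identities in groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{34} (1970), 376--384.

\end{thebibliography}

\end{document}
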